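\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\OO}{\mathrm O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The Anosov gap of quasi-Fuchsian AdS representations]
{The Anosov gap of quasi-Fuchsian AdS representations decays at most polynomially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a torsion-free Gromov hyperbolic group of cohomological dimension at least $n\geq2$. Barbot proved that the quasi-Fuchsian representations of $\Gamma$ into $\SO_0(2,n)$ fill entire connected components of the representation variety. Beyrer and Kassel extended this to $\OO(k,n)$. Neither proof estimates how fast the Anosov property can deteriorate along a component.

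We show that every quasi-Fuchsian $\rho:\Gamma\to\SO_0(2,n)$ satisfies
$$(\lambda_1-\lambda_2)(\rho(\gamma))\geq\|\rho\|^{-C}|\gamma|_\infty\qquad\text{for all }\gamma\in\Gamma,$$
where $\|\rho\|$ is the size of the generators and $C$ depends neither on $\rho$ nor on $\gamma$. This closed condition implies Barbot's theorem. The power law is optimal for $n=2$ and $n=3$. In $\OO(k,n)$, $k\geq3$, we obtain the same inequality with exponent $C\log\log\|\rho\|$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n,k\geq2$, and let $\OO(k,n)$ be the group of a scalar product with $k$ negative and $n$ positive squares. The case $k=2$ is that of anti-de Sitter geometry. Let $\Gamma$ be a torsion-free Gromov hyperbolic group of cohomological dimension $\geq n$, for instance a torsion-free cocompact lattice in $\SO_0(1,n)$. Fix a finite symmetric generating set $S$. We write $|\gamma|$ for the word length and $|\gamma|_\infty=\lim|\gamma^m|/m$ for the stable length.

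We call a representation $\rho:\Gamma\to\OO(k,n)$ \emph{quasi-Fuchsian} if it is $P_1$-Anosov and its limit set lifts to a set of null vectors with pairwise negative scalar products. For $k=2$ these are the holonomies of spatially compact globally hyperbolic AdS spacetimes with acausal limit set \cite{BM}. In general they are the $\HH^{n,k-1}$-convex cocompact representations of \cite{DGK}. We measure the size of $\rho$ by means of the Euclidean operator norm:
$$\|\rho\|:=\max\Big(3,\ \max_{s\in S}\|\rho(s)\|\Big).$$
For a matrix $g$, let $\lambda_1(g)\geq\lambda_2(g)\geq\cdots$ be the logarithms of the moduli of its eigenvalues. Our main result is:

\begin{theo}\label{thm:main}
There is a constant $C=C(\Gamma,S,n)$ such that, for every quasi-Fuchsian representation $\rho:\Gamma\to\OO(2,n)$ and every $\gamma\in\Gamma$,
$$(\lambda_1-\lambda_2)(\rho(\gamma))\ \geq\ \|\rho\|^{-C}\,|\gamma|_\infty .$$
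\end{theo}

Let us compare this with earlier work. Barbot \cite[Theorem 1.2]{Bar} proved that the quasi-Fuchsian representations form an open and closed subset of $\Hom(\Gamma,\SO_0(2,n))$. The case $n=2$ goes back to Mess \cite{Mess}. Beyrer and Kassel \cite{BK}, using the work of Seppi, Smith and Toulisse \cite{SST}, proved the same for every $k$. They also treated non-hyperbolic groups, which we do not consider.

A representation of $\Gamma$ is $P_1$-Anosov exactly when its \emph{Anosov gap}
$$\inf_{\gamma\neq1}\frac{(\lambda_1-\lambda_2)(\rho(\gamma))}{|\gamma|_\infty}$$
is positive \cite{KP}. Closedness therefore amounts to saying that the gap of a quasi-Fuchsian representation is bounded below by \emph{some} positive non-increasing function of $\|\rho\|$. The proofs in \cite{Bar,BK} proceed by extracting limits and give no information on this function. Theorem~\ref{thm:main} says that one can take a power. For a single element $\gamma$, a power law follows from closedness and the {\L}ojasiewicz inequality, with constants depending on $\gamma$. The point is that one exponent works for the whole group.

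For surface groups, quantitative forms of closedness are provided by collar lemmas \cite{LZ,BP,BGLPW}, and the case $n=2$ of Theorem~\ref{thm:main} is a statement about pairs of hyperbolic surfaces. Collar lemmas rest on the cyclic order of the circle at infinity, which has no counterpart when $n\geq3$. We know of no earlier explicit bound on the gap in these dimensions.

In arbitrary signature we lose an iterated logarithm:

\begin{theo}\label{thm:general}
For every $k\geq2$ there is a constant $C=C(\Gamma,S,n,k)$ such that, for every quasi-Fuchsian $\rho:\Gamma\to\OO(k,n)$ and every $\gamma\in\Gamma$,
$$\lambda_1(\rho(\gamma))\geq\|\rho\|^{-C}|\gamma|_\infty,
\qquad
(\lambda_1-\lambda_2)(\rho(\gamma))\geq\|\rho\|^{-C\log\log\|\rho\|}\,|\gamma|_\infty .$$
\end{theo}

These inequalities pass to limits, and their proofs do not use closedness. So they give a new proof of the following result.

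\begin{cor}[\cite{Bar,BK}]\label{cor:closed}
The quasi-Fuchsian representations form a union of connected components of $\Hom(\Gamma,\OO(k,n))$.
\end{cor}

\begin{remark}
Take $C$ to be an integer in Theorem~\ref{thm:main}. The ratio of the two largest moduli of eigenvalues of $\rho(\gamma)$ is then at least $(1+\|\rho\|^{-C})^{\lfloor|\gamma|_\infty\rfloor}$. For each $\gamma$ this is a semi-algebraic condition on $\rho$. By the Tarski--Seidenberg principle, it holds at every point of the quasi-Fuchsian components over any real closed field containing $\RR$.
\end{remark}

We now describe the proof. The central object in \cite{Bar} is the \emph{crown}, a quadrilateral of lightlike segments at infinity. It spans a flat, so it cannot lie in the limit set of a hyperbolic group. We consider \emph{$D$-crowns}, which are crowns up to an error $e^{-3D}$ (Definition~\ref{def:crown}). An element whose eigenvalues satisfy $\lambda_1-\lambda_2<\varepsilon\lambda_1$ produces a $D$-crown with $D$ comparable to $\log(1/\varepsilon)$. The main step is then:

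\begin{theo}\label{thm:crown}
There is $C=C(\Gamma,S,n,k)$ with the following property. If the limit set of a quasi-Fuchsian $\rho:\Gamma\to\OO(k,n)$ contains a $D$-crown, then
$$D\leq C\log\|\rho\|\quad\text{if }k=2,\qquad D\leq C\log\|\rho\|\,\log\log\|\rho\|\quad\text{in general}.$$
\end{theo}

The quasi-isometry between $\Gamma$ and a Cauchy hypersurface degenerates with $\rho$, and we do not use it. Instead, we pull back a large loop of the approximate flat to a fixed triangulated model of $\Gamma$, by a map of degree one. We show that the preimage has \emph{polynomial growth, uniformly in $\rho$}. Hyperbolicity of $\Gamma$ then allows us to contract it without going far, which is impossible for a large loop in a flat. For $k=2$ the uniformity comes from an arithmetic observation: at an arbitrary real point, the integer polynomials of degree $\leq r$ and height $\leq e^r$ take only polynomially many orders of magnitude.

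In the last section we show that a power law is the best possible in low dimension. In particular, closed geodesics can be pinched in dimension $3+1$.

\begin{prop}\label{prop:sharp}
For $n=2$ and $n=3$ there are a torsion-free cocompact lattice $\Gamma\subset\SO_0(1,n)$, an element $\gamma\neq1$, a constant $c>0$, and deformations $\rho_j:\Gamma\to\SO_0(2,n)$ of a Fuchsian representation, such that $\|\rho_j\|\to\infty$ and $\lambda_1(\rho_j(\gamma))\leq\|\rho_j\|^{-c}$.
\end{prop}

Two questions are left open. We do not know whether the factor $\log\log\|\rho\|$ can be removed when $k\geq3$. We also do not know the optimal rate when $n\geq4$, where the gap may well decay more slowly than any power.

\section{Preliminaries}

The letters $C$ and $c$ denote positive constants which may change from line to line. They depend only on $\Gamma,S,n,k$, and never on $\rho$.

\subsection{The symmetric space}
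Let $\langle\cdot,\cdot\rangle$ be the scalar product of $\RR^{k,n}$. To avoid signs we put
$$[v,w]:=-\langle v,w\rangle .$$
Let $\cT$ be the space of negative definite $k$-planes. For $k=2$, it is the space of timelike geodesics of anti-de Sitter space. Given $F\in\cT$, we write $v=v^++v^-$ with $v^+\in F^\perp$ and $v^-\in F$, and we define a Euclidean norm by
$$|v|_F^2:=\langle v^+,v^+\rangle+[v^-,v^-].$$
Then $|[v,w]|\leq|v|_F|w|_F$. The standard norm corresponds to a point $F_0$. We put
$$d(F,F'):=\log\max_{v\neq0}\frac{|v|_F}{|v|_{F'}}.$$
By the Cartan decomposition, $d$ is an invariant geodesic distance, bi-Lipschitz to the Riemannian one, and $d(F_0,gF_0)=\log\|g\|=\log\|g^{-1}\|$. Moreover there is a \emph{null} vector $\nu$ with $|\nu|_F=1$ and $|\nu|_{F'}=e^{-d(F,F')}$.

Let $Q$ be any positive definite quadratic form. Diagonalize $\langle\cdot,\cdot\rangle$ with respect to $Q$, and let $F(Q)\in\cT$ be the sum of the negative eigenspaces. The map $Q\mapsto F(Q)$ is continuous, equivariant, and semi-algebraic over $\QQ$. It sends $|\cdot|_F^2$ to $F$.

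\begin{lemma}\label{le:mean}
If $e^{-a}Q\leq Q'\leq e^aQ$, then $d(F(Q),F(Q'))\leq a/2$.
\end{lemma}

\begin{proof}
Let $J$ be the matrix of $\langle\cdot,\cdot\rangle$. In a basis diagonalizing both forms, one sees that $|\cdot|^2_{F(Q)}$ is the geometric mean of the positive matrices $Q$ and $JQ^{-1}J$. The geometric mean is homogeneous, and increasing in both arguments \cite[Chapter 4]{Bha}.
\end{proof}

\subsection{Maximal submanifolds}
Let $\rho$ be quasi-Fuchsian. It is faithful and discrete. Since $\Gamma$ has cohomological dimension $\geq n$, the limit set is an $(n-1)$-sphere \cite[Corollary 11.10]{DGK2}. It lifts to a cone $\Lambda$ of non-zero null vectors such that $[\xi,\eta]>0$ for all non-collinear $\xi,\eta\in\Lambda$. After multiplying $\rho$ by a character $\Gamma\to\{\pm1\}$, we may assume that it preserves $\Lambda$. Let $\cC$ be the closed convex cone generated by $\Lambda$. Then $[\cdot,\cdot]\geq0$ on $\cC\times\cC$.

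Fix $F\in\cT$. If two null vectors satisfy $\xi^+=\nu^+$, then $\xi-\nu\in F$, so that
\begin{equation}\label{eq:same}
|\xi-\nu|_F^2=2\langle\xi,\nu\rangle .
\end{equation}
Hence $\xi\mapsto\xi^+$ is injective on $\Lambda$. By invariance of domain, \emph{it is a bijection from $\Lambda$ onto $F^\perp\setminus\{0\}$.}

We use the following theorem, due to \cite{ABBZ} for $k=2$ and to \cite{SST} in general.

\begin{theo}
The quadric $\{[x,x]=1\}$ contains a complete connected spacelike $n$-dimensional submanifold $\Sigma$, with zero mean curvature and with asymptotic boundary $\Lambda$, on which $\rho(\Gamma)$ acts properly and cocompactly.
\end{theo}

For each $F$, the projection $\Sigma\to F^\perp$ is a local diffeomorphism that does not decrease lengths, hence a diffeomorphism. Thus $\Sigma$ is contractible and meets $F$ transversally at a single point $\pi(F)$. The map $\pi:\cT\to\Sigma$ is continuous and equivariant. For $x\in\Sigma$ we put $F_x:=(T_x\Sigma)^\perp$, so that $\pi(F_x)=x$. We equip $\Sigma$ with the distance
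$$d(x,x'):=d(F_x,F_{x'}).$$

The restriction $u$ of a linear form to $\Sigma$ satisfies $\Delta u=nu$. By the maximum principle, a linear form that is negative on $\Lambda$ is non-positive on $\Sigma$. Hence $\Sigma\subset\cC$. The next two lemmas are close to estimates used in \cite{MV}.

\begin{lemma}\label{le:kappa}
There is $\kappa=\kappa(n)\geq1$ such that $[x,v]\leq|v|_{F_x}\leq\kappa[x,v]$ for all $x\in\Sigma$ and $v\in\cC$. In particular,
\begin{equation}\label{eq:triangle}
[v,w]\leq\kappa^2[x,v][x,w]\qquad(x\in\Sigma,\ v,w\in\cC).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, we may assume that $v\in\Lambda$. The function $u=[\cdot,v]$ is non-negative on $\Sigma$, and $|v|_{F_x}=\sqrt2\,|\nabla u|(x)$. Its gradient never vanishes, so $u>0$. The Gauss equation gives $\mathrm{Ric}\geq-(n-1)$. The Cheng--Yau estimate \cite{CY}, applied near $s=0$ to the harmonic function $u(x)\cos(\sqrt n\,s)$ on $\Sigma\times\RR$, gives $|\nabla u|\leq C(n)u$.
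\end{proof}

\begin{lemma}\label{le:dist}
For $x,x'\in\Sigma$, $F,F'\in\cT$ and $v\in\cC\setminus\{0\}$, we have:
\begin{enumerate}
\item $d(x,x')\leq\log[x,x']+C$;
\item $d(\pi(F),\pi(F'))\leq d(F,F')+C$;
\item $\big|\log[x,v]-\log[x',v]\big|\leq d(x,x')+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $d=d(x,x')$. Choose a null vector $\nu$ with $|\nu|_{F_x}=1$ and $|\nu|_{F_{x'}}=e^{-d}$. Let $\xi_\pm\in\Lambda$ have the same $F_x^\perp$-components as $\pm\nu$, so that $|\xi_\pm|_{F_x}=1$. The sum of $\xi_+-\nu$ and $\xi_-+\nu$ has $F_x$-norm at least $[x,\xi_++\xi_-]\geq2/\kappa$. So one of these two vectors has norm at least $1/\kappa$. By \eqref{eq:same}, the corresponding $\xi\in\{\xi_+,\xi_-\}$ satisfies
$$\frac1{2\kappa^2}\leq|\langle\xi,\nu\rangle|\leq e^{-d}|\xi|_{F_{x'}}\leq\kappa e^{-d}[x',\xi]\leq\kappa e^{-d}|x'|_{F_x}\leq\kappa^2e^{-d}[x,x'].$$

(2) follows from (1), since $[\pi(F),\pi(F')]\leq|\pi(F')|_F\leq e^{d(F,F')}$.

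(3) follows from Lemma~\ref{le:kappa}.
\end{proof}

Put $x_0=\pi(F_0)$. By (2), each generator moves $F_{x_0}$ by at most $\log\|\rho\|+C$. Hence we may conjugate $\rho$ so that $F_{x_0}=F_0$, and this increases $\|\rho\|$ by at most a constant factor. \emph{We assume this from now on, and we put $L:=\log\|\rho\|>1$.}

\subsection{Discreteness}
We recall two properties of $\Gamma$. Its virtually nilpotent subgroups are cyclic, and the stable lengths of its non-trivial elements are bounded away from $0$ \cite[III.$\Gamma$.3]{BH}.

\begin{lemma}\label{le:margulis}
For every $b>0$ there is $C_b$, independent of $\rho$, such that:
\begin{enumerate}
\item for $x,x'\in\Sigma$ and $r\geq1$, at most $C_b\,r$ elements $\gamma$ satisfy $|\gamma|\leq r$ and $d(\rho(\gamma)x,x')\leq b$;
\item at most $e^{C_bL}$ elements $\gamma$ satisfy $\|\rho(\gamma)\|\leq e^{bL}$.
\end{enumerate}
\end{lemma}

\begin{proof}
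(1) Let $\epsilon$ be a Margulis constant of $\cT$ \cite{BGS}. Cover the ball of radius $b$ around $F_{x'}$ by a bounded number of sets of diameter less than $\epsilon$. The elements that send $F_x$ into one of these sets lie in a single coset of a virtually nilpotent, hence cyclic, subgroup. Such a coset has at most $Cr$ elements of length $\leq r$.

(2) By the Zassenhaus lemma \cite[Theorem 8.16]{Rag}, there is $\epsilon>0$ such that, in any discrete subgroup of $\OO(k,n)$, the elements with $\|g-1\|\leq\epsilon$ generate a nilpotent group. Suppose that $\gamma\neq1$ and $\|\rho(\gamma)-1\|\leq\epsilon e^{-2L}$. Then $\gamma$ and the $s\gamma s^{-1}$, $s\in S$, generate a cyclic group. So $\Gamma$ preserves the pair of fixed points of $\gamma$ in $\partial\Gamma$, which is absurd. Hence the matrices to be counted are $\epsilon e^{-(b+2)L}$-separated in a ball of radius $e^{bL}$. We conclude by comparing volumes.
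\end{proof}

\section{Orders of magnitude}

Let $\cP_r$ be the set of integer polynomials in $m$ variables, of degree $\leq r$, with coefficients of absolute value $\leq e^r$. For $w\in\RR^m$, let
$$V_r(w):=\{P(w)\;/\;P\in\cP_r\}.$$
In this section it is essential that the constants do not depend on $w$. The first lemma is an Archimedean version of a classical fact: a valuation which is trivial on the scalars takes at most $N$ finite values on a vector space of dimension $N$.

\begin{lemma}\label{le:sizes}
There is $C=C(m)$ such that, for all $w\in\RR^m$ and $r\geq2$, the numbers $\log|a|$, for $a\in V_r(w)\setminus\{0\}$, lie in a union of at most $r^C$ unit intervals.
\end{lemma}

\begin{proof}
List the elements of $\cP_r$ by increasing value of $|P(w)|$, and keep those which are not linear combinations of earlier ones. This gives independent polynomials $P_1,\dots,P_N$, with $N\leq(r+1)^m$. Every non-zero $P\in\cP_r$ can be written as $\sum_{i\leq j}c_iP_i$, for some $j$ such that
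$$|P_1(w)|\leq\dots\leq|P_j(w)|\leq|P(w)|.$$
A non-zero integer determinant has absolute value at least $1$. So Cramer's rule gives $|c_i|\leq N!\,e^{rN}$, and
$$|P_j(w)|\leq|P(w)|\leq N\cdot N!\,e^{rN}|P_j(w)|.$$
Thus the numbers in question lie in $N$ intervals, each of length at most $rN+\log(N\cdot N!)$.
\end{proof}

\begin{lemma}\label{le:choice}
Let $Z\subset\RR^h\times\RR^l$ be a semi-algebraic set defined over $\QQ$, and let $Z'$ be its projection to $\RR^h$. There is a map $\tau:Z'\to\RR^l$, with graph contained in $Z$, which has the following property. For all $w\in\RR^m$ and $r\geq2$, the numbers
$$\log|\tau_i(u)|,\qquad u\in Z'\cap V_r(w)^h,\quad\tau_i(u)\neq0,$$
lie in a union of at most $r^C$ unit intervals, where $C=C(Z,m)$.
\end{lemma}

\begin{proof}
By definable choice \cite[Chapter 6]{vdD}, we can take $\tau$ semi-algebraic over $\QQ$. The graph of $\tau_i$ is described by sign conditions on finitely many integer polynomials $H(u,T)=\sum_jH_j(u)T^j$. For each $u\in Z'$, one of the polynomials $H(u,\cdot)$ is non-zero and vanishes at $T=\tau_i(u)$. Indeed, otherwise the graph would contain a vertical interval.

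Suppose that $T\neq0$. The largest term of the vanishing sum $\sum_jH_j(u)T^j$ is at most $\deg H$ times the second largest. Hence, for some $j\neq j'$,
$$\log|T|=\frac{\log|H_{j'}(u)|-\log|H_j(u)|}{j-j'}+O(1).$$
If $u\in V_r(w)^h$, then $H_j(u)$ and $H_{j'}(u)$ belong to $V_{Cr}(w)$. We conclude by Lemma~\ref{le:sizes}.
\end{proof}

\section{Triangulated Cauchy hypersurfaces}

\subsection{A map of degree one}
If $\Gamma$ has no quasi-Fuchsian representation there is nothing to prove. Otherwise, $\Gamma$ is the fundamental group of a closed smooth aspherical $n$-manifold. We fix such a manifold and a triangulation of it, independently of $\rho$. Let $X$ be the universal covering.

We call the closed $n$-simplices of $X$ \emph{cells}. Each cell is uniquely of the form $\gamma\Delta_j$, where the $\Delta_j$ form a fixed finite set of representatives. Let $\cX$ be the graph whose vertices are the cells, two cells being adjacent when they intersect. It is quasi-isometric to $\Gamma$, hence Gromov hyperbolic.

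Fix an equivariant map $v\mapsto\gamma_v$ from the vertices of $X$ to $\Gamma$, and put $Q_v:=|\cdot|^2_{\rho(\gamma_v)F_0}$. At the point of $X$ with barycentric coordinates $t=(t_v)$, define
$$Q(t):=\sum_vt_vQ_v,\qquad\varphi(t):=\pi\big(F(Q(t))\big).$$
The map $\varphi:X\to\Sigma$ is continuous and equivariant. At the vertices of the $\Delta_j$ we have
\begin{equation}\label{eq:vertices}
e^{-CL}|\cdot|^2_{F_0}\leq Q_v\leq e^{CL}|\cdot|_{F_0}^2 .
\end{equation}
By Lemmas~\ref{le:mean} and~\ref{le:dist}, it follows that
\begin{equation}\label{eq:cell}
\varphi(\gamma\Delta_j)\text{ lies within distance }CL\text{ of }\rho(\gamma)x_0 .
\end{equation}

\begin{lemma}\label{le:lift}
Let $H$ be a subgroup of $\Gamma$, and let $\sigma$ be a loop in $\Sigma/\rho(H)$. Let $\chi$ be a class in $H^1(\,\cdot\,;\ZZ/2)$, defined on a neighborhood of $\sigma$, with $\chi(\sigma)\neq0$. Then there is a loop $\omega$ in $X/H$ with $\chi(\varphi\circ\omega)\neq0$, which is contained in the union of the cells whose image meets $\sigma$.
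\end{lemma}

\begin{proof}
The map $\varphi$ induces a homotopy equivalence between the closed manifolds $X/\Gamma$ and $\Sigma/\rho(\Gamma)$. So the induced map $X/H\to\Sigma/\rho(H)$ is proper and has degree one modulo $2$. By properness, $\sigma$ has a connected open neighborhood $U$, on which $\chi$ is defined, such that every cell whose image meets $U$ has an image which meets $\sigma$.

By Poincar\'e duality, $\varphi_*:H_1(\varphi^{-1}(U);\ZZ/2)\to H_1(U;\ZZ/2)$ is onto. Indeed, for $\alpha\in H_c^{n-1}(U;\ZZ/2)$, it sends the dual of $\varphi^*\alpha$ to the dual of $\alpha$. Write a preimage of the class of $\sigma$ as a sum of loops. One of them is as required.
\end{proof}

\subsection{The first eigenvalue}

\begin{prop}\label{prop:first}
For every $\gamma\in\Gamma$ we have $\lambda_1(\rho(\gamma))\geq e^{-CL}|\gamma|_\infty$.
\end{prop}

\begin{proof}
Let $\gamma\neq1$ and $h=\gamma^m$. Apply $\pi$ to a geodesic from $F_0$ to $\rho(h)F_0$. We obtain a path from $x_0$ to $\rho(h)x_0$, covered by at most $1+\log\|\rho(h)\|$ balls of radius $C$. Let $E$ be the set of cells whose image meets this path. By \eqref{eq:cell} and Lemma~\ref{le:margulis}(2),
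$$\#E\leq e^{CL}\big(1+\log\|\rho(h)\|\big).$$

The path projects to a generator of the fundamental group of $\Sigma/\langle\rho(h)\rangle$. By Lemma~\ref{le:lift}, there is a path in $\cX$, with vertices in $\langle h\rangle\cdot E$, joining some cell to its image under $h^j$ for some $j\neq0$. Take a shortest path with these properties. Apart from its two ends, its vertices lie in distinct $\langle h\rangle$-orbits. So its length is at most $\#E$, and
$$m|\gamma|_\infty\leq|h^j|_\infty\leq C\,\#E .$$
Divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection{Sets of polynomial growth}

\begin{lemma}\label{le:contract}
Let $A\geq2$ and $N\geq1$. Let $E$ be a set of cells such that every ball of radius $r\geq1$ in $\cX$ contains at most $Ar^N$ elements of $E$. Then every loop contained in the union of the cells of $E$ is null-homotopic in the union of the cells at distance at most $C_N\log A$ from $E$. Here $C_N$ depends only on $X$ and $N$.
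\end{lemma}

\begin{proof}
Let $z_0,\dots,z_m$ be an injective path in $\cX$ with vertices in $E$, and let $z$ be a vertex of a geodesic from $z_0$ to $z_m$. We claim that $r_0:=d_\cX(z,E)$ is at most $C_N\log A$. We may assume that $r_0\geq1$.

Put $\varrho(a,b)=e^{-\epsilon(a|b)_z}$, where $(a|b)_z$ is the Gromov product. By hyperbolicity, we can fix $\epsilon>0$, depending only on $\cX$, so that $\varrho(a,a'')\leq\sqrt2\max(\varrho(a,a'),\varrho(a',a''))$. This implies the usual chain inequality (cf.\ \cite[III.H.3.21]{BH}):
$$\varrho(z_0,z_m)\leq2\sum_{i=1}^m\varrho(z_{i-1},z_i).$$
It is proved by induction, by removing one link so that each of the two remaining parts carries at most half of the sum. Now $(z_0|z_m)_z=0$ and $(z_{i-1}|z_i)_z\geq d_\cX(z,z_i)-1$. Therefore
$$1\leq2e^\epsilon A\sum_{r\geq r_0}r^Ne^{-\epsilon r},$$
and the claim follows.

A loop as in the statement can be homotoped, inside the union of the cells of $E$, to an edge loop. This loop follows a closed path in $\cX$ with vertices in $E$. Join the first vertex of this path to all the others by geodesics. By the claim, these geodesics stay within $C_N\log A$ of $E$. By hyperbolicity, consecutive ones stay at bounded distance from each other. So the loop decomposes into loops of bounded length lying near these geodesics. Each of them bounds a disk of bounded diameter, since $X$ is simply connected and $X/\Gamma$ is compact.
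\end{proof}

\section{Crowns in limit sets of Gromov hyperbolic groups}

\subsection{Approximate crowns}

\begin{defi}\label{def:crown}
A \emph{$D$-crown} is a quadruple $(\xi_1,\xi_1',\xi_2,\xi_2')$ of elements of $\Lambda$ such that $[\xi_1,\xi_1']=[\xi_2,\xi_2']=1/2$, and
$$[\zeta_1,\zeta_2]\leq e^{-3D}\qquad\text{for }\zeta_1\in\{\xi_1,\xi_1'\},\ \zeta_2\in\{\xi_2,\xi_2'\}.$$
\end{defi}

If these four products vanished, we would have a crown in the sense of \cite{Bar}.

Fix a $D$-crown. To prove Theorem~\ref{thm:crown}, we may assume that $D$ is larger than any given constant. In particular we assume that $4e^{-D}\leq1/(4\kappa)$. For $a=(a_1,a_2)\in[-D,D]^2$, put
$$y_i(a):=e^{a_i}\xi_i+e^{-a_i}\xi_i'\in\cC\qquad(i=1,2).$$
Then $[y_i(a),y_i(a)]=1$, and $0\leq[y_1(a),y_2(a')]\leq1/(4\kappa)$ for all $a,a'$.

The crown spans a subspace of signature $(2,2)$. Fix a maximal negative definite subspace $F'$ of its orthogonal. \emph{When $k=2$, we have $F'=0$.} Define
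$$x(a):=\pi\big(\RR y_1(a)\oplus\RR y_2(a)\oplus F'\big).$$

\begin{lemma}\label{le:flat}
Define $\Theta:\Sigma\to\RR^2$ by $\Theta(x)=(\log[x,\xi_1'],\log[x,\xi_2'])$.
\begin{enumerate}
\item We have $x(a)=\theta_1y_1(a)+\theta_2y_2(a)+f$, with $\theta_i\in[1/(2\kappa),2]$, $f\in F'$ and $[f,f]\leq1$.
\item If $|a-a'|\leq1$, then $d(x(a),x(a'))\leq C$.
\item We have $|\Theta(x(a))-a|\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $x=x(a)$ and $y_i=y_i(a)$ are unit vectors in the same negative definite subspace, so $[x,y_i]\leq1$. Applying \eqref{eq:triangle} to $v=w=y_i$ gives $[x,y_i]\geq1/\kappa$. Solving for $\theta_1$ and $\theta_2$ gives (1). It follows from (1) that $[x(a),x(a')]\leq C$ when $|a-a'|\leq1$, which gives (2).

Finally, $[x,y_i]\leq1$ implies $[x,\xi_i']\leq e^{a_i}$ and $[x,\xi_i]\leq e^{-a_i}$. By \eqref{eq:triangle}, the product of these two numbers is at least $1/(2\kappa^2)$. This gives (3).
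\end{proof}

Let $\sigma$ be the loop in $\Sigma$ obtained by restricting $a\mapsto x(a)$ to the boundary of the square $[-D,D]^2$. Let $E$ be the set of cells whose image under $\varphi$ meets $\sigma$.

\subsection{Counting cells}

\begin{prop}\label{prop:count}
Every ball of radius $r\geq2$ in $\cX$ contains at most $CDL^{n+1}r$ elements of $E$. If $k=2$, it contains at most $r^C$ of them.
\end{prop}

\begin{proof}
The image of a $D$-crown under an element of $\rho(\Gamma)$ is a $D$-crown. So it is enough to fix $\Delta=\Delta_j$ and to bound the cardinality of
$$\Gamma_r:=\{\gamma\in\Gamma\;/\;|\gamma|\leq r,\ \gamma\Delta\in E\}.$$

\emph{The general case.} By \eqref{eq:vertices}, if $C'$ is large enough, then adding $e^{-C'L}$ to all the barycentric coordinates of a point of $\Delta$ changes $Q(t)$ by a factor at most $2$. The logarithms of the new coordinates lie in $[-C'L,1]$. By Lemmas~\ref{le:mean} and~\ref{le:dist}, $\varphi(\Delta)$ is therefore covered by $CL^{n+1}$ balls of radius $C$. By Lemma~\ref{le:flat}(2), $\sigma$ is covered by $CD$ such balls. Applying Lemma~\ref{le:margulis}(1) to each pair of balls, we get $\#\Gamma_r\leq CDL^{n+1}r$.

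\emph{The case $k=2$.} We shall see that only polynomially many pairs of balls are needed. Consider a list of parameters
$$u=\big(g,\ (Q_v)_{v\in\Delta},\ \xi_1,\xi_1',\xi_2,\xi_2',\ B,\ \kappa\big),$$
where $g$ is a matrix, the $Q_v$ are positive definite forms, the $\xi_i,\xi_i'$ are vectors, and $B,\kappa$ are positive numbers. Let $Z$ be the set of $(u;t,A_1,A_2,\theta_1,\theta_2)$ such that $t$ lies in the standard $n$-simplex, $A_i\in[B^{-1},B]$, $\theta_i\in[1/(2\kappa),2]$, and
\begin{equation}\label{eq:cross}
\sum_{i=1,2}\theta_i\big(A_i\xi_i+A_i^{-1}\xi_i'\big)\ \in\ g\cdot F\Big(\sum_vt_vQ_v\Big).
\end{equation}
This is a semi-algebraic set over $\QQ$ which depends only on $n$. Let $\tau$ be the map given by Lemma~\ref{le:choice}.

For $\gamma\in\Gamma_r$, let $u_\gamma$ be the list made of $g=\rho(\gamma)$, the forms at the vertices of $\Delta$, our crown, $B=e^D$, and $\kappa$. By definition of $E$, some point $x(a)$ belongs to $\rho(\gamma)F(Q(t))$ for some $t\in\Delta$. Since $F'=0$, Lemma~\ref{le:flat}(1) shows that $u_\gamma$ lies in the projection $Z'$ of $Z$. Write
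$$\tau(u_\gamma)=\big(t^\gamma,\ e^{a_1^\gamma},\ e^{a_2^\gamma},\ \theta_1^\gamma,\ \theta_2^\gamma\big).$$

Let $w$ be the list of the entries of the matrices $\rho(s)$, $s\in S$, followed by all the parameters other than $g$. Its length does not depend on $\rho$. An entry of $\rho(\gamma)$ is an integer polynomial in $w$, of degree $\leq r$, with coefficients at most $(n+2)^r$. So all the coordinates of $u_\gamma$ lie in $V_{Cr}(w)$. By Lemma~\ref{le:choice}, we can split $\Gamma_r$ into at most $r^C$ classes such that, for $\gamma$ and $\delta$ in the same class,
\begin{equation}\label{eq:class}
e^{-1}t_v^\delta\leq t_v^\gamma\leq e\,t_v^\delta\quad(v\in\Delta),\qquad|a_i^\gamma-a_i^\delta|\leq1\quad(i=1,2).
\end{equation}

Fix a class and an element $\delta$ in it, and let $\gamma$ range over this class. The unit vector $p_\gamma:=\rho(\gamma)\varphi(t^\gamma)$ lies in the negative plane $\rho(\gamma)F(Q(t^\gamma))$. By \eqref{eq:cross}, so does $\sum_i\theta_i^\gamma y_i(a^\gamma)$. Hence
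$$\sum_{i=1,2}\theta_i^\gamma\,[p_\gamma,y_i(a^\gamma)]\leq4 .$$
Both terms are non-negative, so $[p_\gamma,y_i(a^\gamma)]\leq8\kappa$. By \eqref{eq:class}, we get $[p_\gamma,y_i(a^\delta)]\leq8e\kappa$.

Since $F'=0$, the point $x(a^\delta)$ is a combination of $y_1(a^\delta)$ and $y_2(a^\delta)$ with coefficients in $[0,2]$. Therefore $[p_\gamma,x(a^\delta)]\leq C$, and $d(p_\gamma,x(a^\delta))\leq C$ by Lemma~\ref{le:dist}(1). On the other hand, \eqref{eq:class} and Lemmas~\ref{le:mean} and~\ref{le:dist} give $d(\varphi(t^\gamma),\varphi(t^\delta))\leq C$. Altogether,
$$d\big(\rho(\gamma)\varphi(t^\delta),\,x(a^\delta)\big)\leq C .$$
By Lemma~\ref{le:margulis}(1), the class has at most $Cr$ elements.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crown}}
By Proposition~\ref{prop:count}, the set $E$ satisfies the hypothesis of Lemma~\ref{le:contract}. The exponent $N$ is independent of $\rho$, and we can take $A=C$ if $k=2$, and $A=CDL^{n+1}$ in general.

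By Lemma~\ref{le:flat}(3), the loop $\Theta\circ\sigma$ winds once around the origin and stays at distance at least $D-C$ from it. Apply Lemma~\ref{le:lift} with $H$ trivial, and with $\chi$ the winding number of $\Theta$ modulo $2$. We obtain a loop $\omega$, contained in the union of the cells of $E$, such that $\Theta\circ\varphi\circ\omega$ has odd winding number.

By Lemma~\ref{le:contract}, $\omega$ bounds a disk in the union of the cells at distance at most $C\log A$ from $E$. The map $\Theta\circ\varphi$ must vanish somewhere on this disk. But its oscillation on each cell is at most $CL$, by \eqref{eq:cell} and Lemma~\ref{le:dist}(3). Hence
$$D\leq CL\log A .$$
For $k=2$ this is the desired inequality. In general it gives $D/L\leq C(1+\log(D/L)+\log L)$, whence $D\leq CL(1+\log L)$.\qed

\section{Gaps and limits of Anosov representations}

\subsection{Small gaps produce crowns}

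\begin{prop}\label{prop:gap}
There is $\varepsilon_0>0$, independent of $\rho$, with the following property. Let $\varepsilon\in(0,\varepsilon_0)$, and suppose that some $g\in\rho(\Gamma)$ satisfies $\lambda_1(g)-\lambda_2(g)<\varepsilon\lambda_1(g)$. Then $\Lambda$ contains a $D$-crown with $D=\frac1{30}\log\frac1\varepsilon$.
\end{prop}

\begin{proof}
Write $\lambda_i=\lambda_i(g)$. Since $\rho$ is Anosov and $g\neq1$, there are $u_\pm\in\Lambda$ with $gu_\pm=e^{\pm\lambda_1}u_\pm$ and $[u_+,u_-]=1$. The subspace $U=\{u_+,u_-\}^\perp$ is indefinite, so it is spanned by null vectors. The spectral radius of $g^{-1}$ on $U$ is $e^{\lambda_2}$. Hence we can choose a null vector $v\in U$ such that
$$\limsup_{m\to\infty}\tfrac1m\log|g^{-m}v|_{F_0}=\lambda_2 .$$
For $s>0$, put $w_s=u_-+su_+$. The function $[\cdot,w_s]$ is positive on $\Lambda$, and we define
$$\ell_\pm(s):=\max_{\zeta\in\Lambda}\frac{\pm\langle\zeta,v\rangle}{[\zeta,w_s]} .$$

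\emph{Step 1: the functions $\ell_\pm$ are almost constant on a long interval.} A non-zero null vector $v'\in U$ is not in $\Lambda$, because it is orthogonal to both $u_+$ and $u_-$. By \eqref{eq:same}, some $\zeta\in\Lambda$ satisfies $\langle\zeta,v'\rangle>0$. By compactness there is $c_g>0$, depending on $\rho$ and $g$, such that
$$\max_{\zeta\in\Lambda}\frac{\langle\zeta,v'\rangle}{[\zeta,w_1]}\geq c_g|v'|_{F_0}$$
for all such $v'$. Thus the functions $\ell_\pm$ are positive. They are clearly non-increasing.

For $s=e^{2m\lambda_1}$ we have $w_s=e^{m\lambda_1}g^mw_1$. Since $g$ preserves $\Lambda$, this gives $\ell_\pm(s)\geq c_ge^{-m\lambda_1}|g^{-m}v|_{F_0}$. Therefore
$$\limsup_{s\to\infty}\frac{\log(\ell_+\ell_-)(s)}{\log s}\geq-\frac{\lambda_1-\lambda_2}{\lambda_1}>-\varepsilon .$$
Put $M=1/\varepsilon$ and $\eta=\varepsilon\log M$. There must be some $s$ with $(\ell_+\ell_-)(Ms)\geq M^{-\varepsilon}(\ell_+\ell_-)(s)$, since otherwise the upper limit would be at most $-\varepsilon$. Replacing $(u_-,u_+,v)$ by $(s^{-1/2}u_-,s^{1/2}u_+,s^{-1/2}v)$, we may assume that $s=1$. As both functions are non-increasing, we get
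$$\ell_\pm(M)\geq(1-\eta)\,\ell_\pm(1).$$

\emph{Step 2: four vectors.} Put $n_\pm=w_1\pm v/\ell_\pm(1)$. Then $[\zeta,n_\pm]\geq0$ for all $\zeta\in\Lambda$, and
$$[n_+,n_+]=[n_+,n_-]=[n_-,n_-]=2 .$$
Let $\zeta_\pm\in\Lambda$ realize the maximum $\ell_\pm(M)$, normalized by $[\zeta_\pm,w_M]=1$. Then $[\zeta_\pm,w_1]\leq1$, and
$$0\leq[\zeta_\pm,n_\pm]=[\zeta_\pm,w_1]-\frac{\ell_\pm(M)}{\ell_\pm(1)}\leq\eta .$$
It follows that $[\zeta_\pm,n_\mp]\geq[\zeta_\pm,w_1]\geq1-\eta\geq1/2$. After multiplying $\zeta_\pm$ by factors at most $1$, we have
$$[\zeta_\pm,n_\mp]=\tfrac12,\qquad[\zeta_\pm,n_\pm]\leq\eta,\qquad[\zeta_\pm,u_-]\leq1,\qquad[\zeta_\pm,u_+]\leq\varepsilon .$$

\emph{Step 3: the crown.} Put $\mu=[\zeta_+,\zeta_-]$. If $\mu\geq\varepsilon^{1/2}$, consider the quadruple
$$\Big(\varepsilon^{-1/2}u_+,\ \ \tfrac12\varepsilon^{1/2}u_-,\ \ \zeta_+/\sqrt{2\mu},\ \ \zeta_-/\sqrt{2\mu}\Big).$$
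Its four cross products are at most $\varepsilon^{1/4}\leq e^{-3D}$, so it is a $D$-crown.

If $\mu<\varepsilon^{1/2}$, put
$$\xi_1=\varepsilon^{-1/8}\zeta_+,\qquad\nu_1=\varepsilon^{1/8}n_-,\qquad\xi_2=\varepsilon^{-1/8}\zeta_-,\qquad\nu_2=\varepsilon^{1/8}n_+ .$$
Then $[\xi_i,\nu_i]=1/2$, and all the other entries of the Gram matrix of these four vectors are $O(\varepsilon^{1/4})$. It remains to move the $\nu_i$ into $\Lambda$.

Let $F\in\cT$ be the sum of the plane spanned by $\xi_1+\nu_1$ and $\xi_2+\nu_2$, and of a maximal negative definite subspace orthogonal to the four vectors. The $F$-norms of the four vectors are determined by their Gram matrix. They are bounded, and $\nu_i\notin F$. Let $\xi_i'\in\Lambda$ have the same $F^\perp$-component as $\nu_i$. Since $\xi_i'-\nu_i\in F$ and $[\xi_i',\nu_i]\geq0$,
$$|\xi_i'-\nu_i|_F^2=[\nu_i,\nu_i]-2[\xi_i',\nu_i]\leq2\varepsilon^{1/4}.$$
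So replacing $\nu_i$ by $\xi_i'$ changes the Gram matrix by $O(\varepsilon^{1/8})$. We rescale $\xi_i'$ so that $[\xi_i,\xi_i']=1/2$. For $\varepsilon$ small, the cross products of $(\xi_1,\xi_1',\xi_2,\xi_2')$ are then at most $\varepsilon^{1/10}=e^{-3D}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}
Let $\gamma\neq1$, and put $\varepsilon=2(\lambda_1-\lambda_2)(\rho(\gamma))/\lambda_1(\rho(\gamma))$. This number is positive, since $\rho$ is Anosov. If $\varepsilon<\varepsilon_0$, then Proposition~\ref{prop:gap} and Theorem~\ref{thm:crown} give
$$\log(1/\varepsilon)\leq CL\quad\text{if }k=2,\qquad\log(1/\varepsilon)\leq CL(1+\log L)\quad\text{in general}.$$
These bounds also hold if $\varepsilon\geq\varepsilon_0$. Combining them with Proposition~\ref{prop:first}, we obtain both theorems.\qed

\subsection{Proof of Corollary~\ref{cor:closed}}
Openness is known \cite{GW,DGK}. Let $\rho$ be a limit of quasi-Fuchsian representations $\rho_j$. The numbers $\|\rho_j\|$ are bounded. By Theorem~\ref{thm:general} and the continuity of eigenvalues, there is $a>0$ such that $(\lambda_1-\lambda_2)(\rho(\gamma))\geq a|\gamma|_\infty$ for all $\gamma$. By \cite{KP}, $\rho$ is $P_1$-Anosov.

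The boundary maps of the $\rho_j$ converge to that of $\rho$ \cite{GW}. For three distinct points $\xi,\eta,\zeta$ of the limit set of $\rho$, the product $\langle\xi,\eta\rangle\langle\eta,\zeta\rangle\langle\zeta,\xi\rangle$ is non-zero by transversality. It is a limit of negative numbers, hence negative. This means that the limit set lifts to null vectors with pairwise negative products \cite[Section 3]{DGK}.\qed

\section{The cases $n=2$ and $n=3$}

We prove Proposition~\ref{prop:sharp}. For $n=2$, Fuchsian representations suffice. Let one Fenchel--Nielsen length $\ell$ tend to $0$, the other coordinates being fixed. The generators then have norm at most $\ell^{-C}$ in a suitable basis.

For $n=3$ we deform a reflection group, in the spirit of \cite{LM}. Consider a cube whose pairs of opposite faces are $(a,a')$, $(b,c)$ and $(b',c')$. Assign the angle $\pi/3$ to the edges $a\cap b$, $b\cap b'$ and $b'\cap a'$, and the angle $\pi/2$ to all the others. The angles at each vertex add up to more than $\pi$, and each of the three prismatic $4$-circuits crosses an acute edge. By Andreev's theorem \cite{RHD}, there is a unique compact hyperbolic cube with these angles. By uniqueness, it is symmetric under the exchange of primed and unprimed faces. Let $W$ be its reflection group.

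Consider unit vectors $e_a,\dots,e_{c'}$ whose products on adjacent faces are $-1/2$ or $0$, as prescribed by the angles, and which satisfy
$$\langle e_a,e_{a'}\rangle=-x,\qquad\langle e_b,e_c\rangle=\langle e_{b'},e_{c'}\rangle=-y .$$
The associated reflections define a representation of $W$. The vectors $e_c$ and $e_{c'}$ are orthonormal. Their orthogonal contains $e_a$, $e_{a'}$, $f=e_b+ye_c$ and $f'=e_{b'}+ye_{c'}$. The two pairs
$$\Big(\frac{e_a\pm e_{a'}}{\sqrt2},\ \frac{f\pm f'}{\sqrt2}\Big)$$
are orthogonal to each other, and have Gram matrices
$$M_+=\begin{pmatrix}1-x&-\frac12\\-\frac12&\frac12-y^2\end{pmatrix},\qquad
M_-=\begin{pmatrix}1+x&-\frac12\\-\frac12&\frac32-y^2\end{pmatrix}.$$
For the hyperbolic cube, the full Gram matrix has rank $4$, so both determinants vanish. This gives
\begin{equation}\label{eq:y}
y^2=\frac12+\frac1{4(x-1)}
\end{equation}
and $x=x_*:=(1+\sqrt{17})/4$.

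Now let $x$ vary in $(1,x_*]$, and define $y>0$ by \eqref{eq:y}. Then $M_+=-\alpha\alpha^T$ and $M_-=\beta\beta^T-\omega\omega^T$, for the column vectors
$$\alpha=\Big(\sqrt{x-1},\ \frac1{2\sqrt{x-1}}\Big),\qquad\beta=\Big(\sqrt{x+1},\ \frac{-1}{2\sqrt{x+1}}\Big),\qquad\omega=(0,h),$$
where $h\geq0$ is given by
$$h^2=\frac1{4(x-1)}+\frac1{4(x+1)}-1 .$$
These formulas realize the six vectors in $\RR^{2,3}$. Their coordinates are continuous in $x$ and are $O((x-1)^{-1/2})$. We obtain a continuous family $\rho_x:W\to\OO(2,3)$. At $x=x_*$ we have $h=0$, and $\rho_{x_*}$ is the inclusion $W\subset\OO(1,3)\subset\OO(2,3)$.

Let $\Gamma\subset W\cap\SO_0(1,3)$ be a torsion-free subgroup of finite index. The restrictions of the $\rho_x$ to $\Gamma$ are deformations of a Fuchsian representation, so they are quasi-Fuchsian. They satisfy $\|\rho_x\|\leq(x-1)^{-C}$.

The product of the reflections in $a$ and $a'$ has $\lambda_1=2\operatorname{arccosh}x$. A non-trivial power $\gamma$ of this product lies in $\Gamma$, and
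$$\lambda_1(\rho_x(\gamma))\leq C\sqrt{x-1}.$$
As $x\to1$, this forces $\|\rho_x\|\to\infty$ by Theorem~\ref{thm:main}. It also gives $\lambda_1(\rho_x(\gamma))\leq\|\rho_x\|^{-c}$ for $x$ close to $1$.\qed

\medskip
Since $\lambda_2\geq0$, the same bound holds for $\lambda_1-\lambda_2$. Composing with the inclusion $\OO(2,n)\subset\OO(k,n)$, we see that for $n=2,3$ the first inequality of Theorem~\ref{thm:general} is also of the right form for every $k$, and that the second is so up to the factor $\log\log\|\rho\|$.

\end{document}
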